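\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Regularization effect in $\mathbb{L}^1$ and optimal deviation bounds]{Regularization effect in $\mathbb{L}^1$ for convolution by Gibbs measures, and optimal deviation bounds for log-semi-convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Talagrand's conjecture, Gibbs measure, Riesz product, log-semi-convexity, spectral profile}

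\begin{abstract}
Talagrand conjectured that convolution by a biased coin improves Markov's inequality by a factor $1/\sqrt{\log t}$ for functions that are merely integrable. The Gaussian version is due to Eldan--Lee and Lehec, and the conjecture itself was recently proved by Lu, Guo and Fang. These results concern product noise. We show that the phenomenon requires neither independence nor a semi-group, and we identify the quantity that governs its rate. First, we prove Talagrand's bound for convolution by Gibbs measures on the Cantor group, at any temperature, and by classical Riesz products on the circle. Second, for every probability measure on $\R^n$ whose potential has bounded Hessian, we show that the best improvement of Markov's inequality for log-semi-convex functions is the inverse square root of the spectral profile. This holds up to a power of the level, with constants independent of the dimension, and it solves a problem of Gozlan, Li, Madiman, Roberto and Samson.
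\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two objectives. We first prove Talagrand's regularization effect in $\mathbb{L}^1$ for convolution by measures that need not be products. We then solve, in every dimension, the deviation problem for log-semi-convex functions left open in \cite{GLMRS}, and we find the optimal rate for each reference measure with bounded Hessian. We start with the history of the two questions.

\medskip

Let $G$ be a compact abelian group with Haar probability $\lambda$. For a probability measure $\mu$ on $G$, set
\[
\psi_\mu(t):=\sup\Big\{t\,\lambda(\{\mu*f\geq t\}) : f\geq 0,\ \int f\,d\lambda=1\Big\},\qquad t>1 .
\]
Markov's inequality gives $\psi_\mu\leq 1$. Talagrand \cite{Tal89} studied when a singular measure can do better. For the law $\mu$ of independent biased coins on the Cantor group $\{-1,1\}^{\mathbb N}$, he conjectured that $\psi_\mu(t)\to0$ and, more precisely, that
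\begin{equation}\label{eq:tal}
\psi_\mu(t)\leq \frac{C}{\sqrt{\log t}} .
\end{equation}
This order cannot be improved. Chen \cite{Che25} proved \eqref{eq:tal} up to a power of $\log\log t$. Building on his work and on a refinement by Xiang and Zhang, Lu, Guo and Fang \cite{LGF26} settled the conjecture. Shaposhnikov \cite{Sha26} then gave a martingale proof with explicit constants, and Marsh \cite{Mar26} treated tensor powers of irreducible Markov semi-groups on finite sets. In all these results the noise acts independently on the coordinates.

\medskip

The analogue of \eqref{eq:tal} for the Ornstein--Uhlenbeck semi-group $(P_s)$ was introduced in \cite{BBBOW13}. It was proved by Eldan and Lee \cite{EL18} up to an iterated logarithm, and in full by Lehec \cite{Leh16}. Their argument has two steps:
\begin{itemize}
\item[(1)] $P_sf$ is \emph{log-semi-convex}, that is $\Hess\log P_sf\geq-\beta\,\Id$, with $\beta$ depending only on $s$;
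\item[(2)] every log-semi-convex probability density $f$ with respect to the standard Gaussian measure $\gamma$ satisfies $\gamma(\{f\geq t\})\leq C_\beta/(t\sqrt{\log t})$.
\end{itemize}
Gozlan, Li, Madiman, Roberto and Samson \cite{GLMRS} asked how far these facts extend. They obtained (1) for a class of diffusions in any dimension. Following \cite{GMRS17}, they obtained (2) for symmetric measures $e^{-h}dx$ on the line with $0<c\leq h''\leq C$, and they showed that it fails for the Gamma laws. They left dimension free estimates in Problem (2) as an open question.

\medskip

Our two results rest on the same observation. Let $\nu=f\mu$. The set $A=\{f\geq t\}$ maximizes $\nu-t\mu$, so any motion that carries $\mu$-mass out of $A$ must carry at least $t$ times as much $\nu$-mass out of it. Using a martingale attached to $A$, we construct a motion of size $\sqrt D$ that removes $\mu$-mass from $A$ at rate $D\,\mu(A)$. Here $D$ measures the expansion of small sets; for the Haar and Gaussian measures it is of order $\log t$. The motion is \emph{triangular}: each variable is moved by an amount decided by the variables revealed before it. Because of this, a second order bound on $\nu$ is enough to show that $\nu$ changes at speed at most $C\sqrt D$. Hence $t\mu(A)\leq C/\sqrt D$.

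Adapted perturbations, controlled through semi-convexity and a change of variables, come from \cite{EL18,Leh16}, and perturbations of jump rates on the cube come from \cite{Che25}. For the Gaussian measure and the biased coin a martingale approach is already in \cite{Sha26}, and we claim nothing new in these two cases.

\medskip

The paper is organized as follows.

In Section \ref{sec:gibbs} we prove \eqref{eq:tal} for every measure whose density under elementary translations is bounded and has summable variations (Theorem \ref{thm:gibbs}). No mixing or uniqueness assumption is made. The theorem covers, for instance, every Gibbs state of the Ising model on $\Z^d$ at every positive temperature, and the Riesz products $\prod_k(1+a\cos(2\pi3^kx))$ with $|a|<1$.

In Section \ref{sec:deviation} we consider measures $e^{-h}dx$ on $\R^n$ with $\Hess h$ bounded, and we determine the optimal rate in Problem (2) in terms of the spectral profile $\Lambda$ (Theorem \ref{thm:dev}). It follows that Markov's inequality can be improved exactly when the spectrum is discrete, and that the rate $1/\sqrt{\log t}$ holds exactly when a logarithmic Sobolev inequality does. Intermediate rates also occur. The table below summarizes the situation.

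\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
Setting & Earlier work & This paper & Gain over Markov\\
\hline
Cantor group & biased coin \cite{LGF26,Sha26} & Gibbs measures & $(\log t)^{-1/2}$\\
\hline
Circle & -- & Riesz products & $(\log t)^{-1/2}$\\
\hline
Problem (2), & $n=1$ \cite{GLMRS}, & all $n$ & $(\log t)^{-1/2}$\\
$0<c\leq\Hess h\leq C$ & Gaussian \cite{EL18,Leh16} & & \\
\hline
Problem (2), & -- & all $n$, upper and & $\Lambda^{-1/2}$\\
$\Hess h$ bounded & & lower bounds & \\
\hline
\end{tabular}
\end{center}

\section{Convolution by Gibbs measures}\label{sec:gibbs}

In this section we state a general criterion for \eqref{eq:tal}, apply it to the Cantor group and to the circle, and then prove it.

\subsection{Notation and setting}

Let $G$ be a compact metrizable abelian group, written additively. We fix a finite or infinite chain of finite subgroups $\{0\}=H_0\subset H_1\subset\cdots$ whose union is dense, and we assume that
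\[
2\leq q_k:=|H_k/H_{k-1}|\leq q\qquad\text{for all }k\geq1 .
\]
Let $R_k\subset H_k$ contain exactly one point of each coset of $H_{k-1}$ in $H_k$, except $H_{k-1}$ itself.

\begin{defi}
Let $B\geq1$. A probability measure $\mu$ on $G$ is \emph{$B$-regular} if the following two conditions hold.
\begin{itemize}
\item For each $e\in\bigcup_kR_k$ there is a Borel function $r_e\colon G\to[0,B]$ such that, for all bounded Borel $g$,
\begin{equation}\label{eq:re}
\int g(x+e)\,d\mu(x)=\int g\,r_e\,d\mu .
\end{equation}
\item The numbers
\[
\theta_{jk}=\theta_{kj}:=\max_{e'\in R_j,\ e\in R_k}\ \sup_{x\in G}|r_e(x+e')-r_e(x)|,\qquad j<k,
\]
satisfy $\sum_{j\neq k}\theta_{jk}\leq B$ for every $k$.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:gibbs}
If $\mu$ is $B$-regular, then for all non-negative $f$ with $\int f\,d\lambda=1$,
\[
\lambda(\{\mu*f\geq t\})\leq\frac{5q^2B}{t\sqrt{\log t}},\qquad\forall t>1 .
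\]
\end{thm}

\subsection{Spin systems and Riesz products}

Let $I$ be a countable set and $G=\{-1,1\}^I$. An interaction is a family $(\Phi_J)$, indexed by the finite subsets of $I$, where $\Phi_J$ is a function of $(x_i)_{i\in J}$. A Gibbs measure for $\Phi$ is a probability measure under which, for each $i$, the conditional law of $x_i$ given the other spins is proportional to $\exp\sum_{J\ni i}\Phi_J(x)$. Put
\[
\|\Phi\|:=\sup_{i\in I}\sum_{J\ni i}|J|\,\|\Phi_J\|_\infty .
\]

\begin{cor}\label{cor:ising}
If $\|\Phi\|<\infty$, every Gibbs measure $\mu$ for $\Phi$ satisfies
\[
\psi_\mu(t)\leq \frac{20\,e^{6\|\Phi\|}}{\sqrt{\log t}},\qquad\forall t>1 .
\]
\end{cor}

\begin{proof}
Enumerate $I$ and let $H_k$ be generated by the flips of the first $k$ spins, so that $q=2$. Write $x^k$ for $x$ with its $k$-th spin flipped. Then \eqref{eq:re} holds with
\[
r_k(x)=\exp\sum_{J\ni k}\big(\Phi_J(x^k)-\Phi_J(x)\big)\leq e^{2\|\Phi\|} .
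\]
Flipping the spin $j$ only affects the terms with $j\in J$. Hence $\theta_{jk}\leq4e^{2\|\Phi\|}\sum_{J\ni j,k}\|\Phi_J\|_\infty$, and $\sum_{j\neq k}\theta_{jk}\leq4\|\Phi\|e^{2\|\Phi\|}$. Thus $\mu$ is $e^{6\|\Phi\|}$-regular.
\end{proof}

The biased coin is the case where $\Phi_J=0$ for $|J|\geq2$. In particular the order in $t$ is optimal in this class.

\begin{cor}\label{cor:riesz}
Let $G=\R/\Z$, let $q\geq2$ be an integer and let $0<\eta\leq1$. Let $(\phi_i)_{i\geq0}$ be functions on $G$ with $|\phi_i(x)-\phi_i(y)|\leq L|x-y|^\eta$. If $\mu$ is a weak limit point, as $N\to\infty$, of the probability measures with densities proportional to $\exp\sum_{i<N}\phi_i(q^ix)$, then $\mu$ satisfies \eqref{eq:tal} with a constant depending only on $q$, $L$ and $\eta$.

In particular \eqref{eq:tal} holds for the Riesz products $\prod_{i\geq0}(1+a_i\cos(2\pi q^ix))$ with $q\geq3$ and $\sup_i|a_i|<1$.
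\end{cor}

\begin{proof}
Take $H_k=q^{-k}\Z/\Z$ and $R_k=\{\ell q^{-k}:1\leq\ell<q\}$. For $e\in R_k$ and $N\geq k$, the $N$-th measure satisfies \eqref{eq:re} with
\[
\log r_e(x)=\sum_{i<k}\big(\phi_i(q^i(x-e))-\phi_i(q^ix)\big).
\]
This function is continuous and does not depend on $N$, so \eqref{eq:re} passes to the limit. The $i$-th term is at most $Lq^{(i+1-k)\eta}$ in absolute value. Hence $|\log r_e|\leq L':=L/(1-q^{-\eta})$. If $e'\in R_j$ with $j<k$, the terms with $i\geq j$ are invariant under $e'$. Therefore $\theta_{jk}\leq2L'e^{L'}q^{-(k-j)\eta}$, and Theorem \ref{thm:gibbs} applies.
\end{proof}

\begin{rem}
A bound on the $r_e$ alone is not enough. On $\{0,1\}^n$ with $n\in4\mathbb N$, let $\mu(x)$ be proportional to $6^{-(|x|-n/4)_+}$, where $|x|=\sum_ix_i$. Then $r_e\leq6$. Above the level $n/4$, the sizes of consecutive layers have ratio at most $3$, so $A=\{|x|\leq n/4\}$ has $\mu(A)\geq1/2$. The density of $\mu$ on $A$ is the constant $t=\mu(A)/\lambda(A)$, which tends to infinity with $n$. Taking for $f\lambda$ the Dirac mass at $0$ gives $\psi_\mu(t)\geq1/2$.

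On the other hand, regularity is only a sufficient condition. We do not characterize the measures that satisfy \eqref{eq:tal}, and we do not treat Riesz products with arbitrary lacunary frequencies.
\end{rem}

\subsection{The Talagrand regularization effect}

We call \emph{triangular generator} an operator of the form
\[
\mathcal Gg(x)=\sum_{k=1}^N\sum_{e\in R_k}a_e(x)\big(g(x+e)-g(x)\big),
\]
where, for $e\in R_k$, the Borel function $a_e$ is $H_{k-1}$-invariant and satisfies $0\leq a_e\leq b_k$ for some $H_k$-invariant Borel function $b_k$. We say that $\mathcal G$ has \emph{size} at most $\sigma$ if the $b_k$ can be chosen with $\sum_kb_k^2\leq\sigma^2$ everywhere.

Theorem \ref{thm:gibbs} follows from two lemmas, which are proved at the end of the section. The first one empties a given set quickly. The second one shows that regular measures hardly move.

\begin{lem}\label{lem:motion}
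Let $A$ be a Borel set with $0<\alpha:=\lambda(A)\leq1/8$, and let $D=\log\frac1{4\alpha}$. There is a triangular generator $\mathcal G$ of size at most $2q\sqrt D$ such that
\[
-\int\mathcal G\one_A\,d\lambda\geq\alpha D .
\]
\end{lem}

\begin{lem}\label{lem:bessel}
If $\mu$ is $B$-regular and $\mathcal G$ is a triangular generator of size at most $\sigma$, then for all bounded Borel $g$,
\[
\Big|\int\mathcal Gg\,d\mu\Big|\leq\sqrt2\,qB\sigma\,\|g\|_{\mathbb L^2(\mu)} .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}]
For $t<8$ the claim follows from Markov's inequality, so let $t\geq8$. Set $F=\mu*f$, $A=\{F\geq t\}$ and $\alpha=\lambda(A)\leq1/t$. We may assume that $\alpha>0$. Let $D$ and $\mathcal G$ be given by Lemma \ref{lem:motion}.

The function $-\mathcal G\one_A$ is non-negative on $A$ and non-positive outside $A$. Hence $(F-t)(-\mathcal G\one_A)\geq0$, and
\[
t\alpha D\leq-t\int\mathcal G\one_A\,d\lambda\leq-\int(\mathcal G\one_A)\,F\,d\lambda .
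\]
The measure $F\lambda$ is a mixture of translates of $\mu$, and each translate is $B$-regular. By Lemma \ref{lem:bessel}, the right hand side is at most $2\sqrt2\,q^2B\sqrt D$. It remains to note that $D\geq\log(t/4)\geq\frac13\log t$ and that $2\sqrt6\leq5$.
\end{proof}

\begin{rem}
The proof gives the same bound for the density of any absolutely continuous mixture of $B$-regular measures. In this sense such mixtures are a discrete substitute for the log-semi-convex densities of Problem (2).
\end{rem}

\begin{proof}[Proof of Lemma \ref{lem:motion}]
Denote by $\E_k$ the average over the translations by $H_k$, and set $m_k=\E_k\one_A$. Functions invariant under a dense subgroup are constant, so $m_k\to\alpha$ in $\mathbb L^2(\lambda)$. Fix $N$ such that $\int m_N^2\,d\lambda\leq2\alpha^2$. For $1\leq k\leq N$, define
\[
\chi_k=\frac{\E_k(m_{k-1}^2)}{m_k^2}-1,\qquad\Omega_k=\Big\{\sum_{j=k+1}^N\chi_j<D\Big\},
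\]
and, for $e\in R_k$,
\[
a_e=\one_{\Omega_k}\frac{\big(m_{k-1}-m_{k-1}(\cdot+e)\big)_+}{m_k},\qquad b_k=\one_{\Omega_k}\sqrt{2q\chi_k} .
\]
Where $m_k=0$ we set $\chi_k=a_e=0$. The functions $\chi_k$, $\one_{\Omega_k}$ and $b_k$ are $H_k$-invariant, and $a_e$ is $H_{k-1}$-invariant.

On a coset of $H_k$, the function $m_{k-1}$ takes one value on each coset of $H_{k-1}$. These values $v_1,\dots,v_{q_k}\geq0$ have mean $m_k$ and variance $\chi_km_k^2$. Therefore
\begin{equation}\label{eq:local}
\chi_k\leq q,\qquad(v_i-v_j)^2\leq2q_k\chi_km_k^2,\qquad\frac1{q_k}\sum_{i,j}(v_i-v_j)_+^2=q_k\chi_km_k^2 .
\end{equation}
The second relation gives $a_e\leq b_k$. By the first one, the function $\Sigma=\sum_k\one_{\Omega_k}\chi_k$ satisfies
\[
\min\Big(D,\sum_{k=1}^N\chi_k\Big)\leq\Sigma\leq D+q .
\]
Since $D\geq\log2$ and $q\geq2$, we have $D+q\leq2qD$. Thus $\sum_kb_k^2\leq4q^2D$, as required.

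Because $a_e$ is $H_{k-1}$-invariant, we may replace $\one_A$ by $m_{k-1}$ in the terms of level $k$. Using the last relation in \eqref{eq:local}, we get
\begin{align*}
-\int\mathcal G\one_A\,d\lambda
&=\sum_k\sum_{e\in R_k}\int a_e\big(m_{k-1}-m_{k-1}(\cdot+e)\big)\,d\lambda\\
&=\sum_kq_k\int\one_{\Omega_k}\chi_k\,m_k\,d\lambda\ \geq\ 2\int_A\Sigma\,d\lambda .
\end{align*}
Finally, by the definition of $\chi_k$, the integral $\int m_k^2\prod_{j=k+1}^N(1+\chi_j)^{-1}d\lambda$ does not depend on $k\in\{0,\dots,N\}$. Comparing $k=0$ with $k=N$ gives
\[
\int_Ae^{-\sum_k\chi_k}\,d\lambda\leq\int m_N^2\,d\lambda\leq2\alpha^2 .
\]
Hence $\lambda(A\cap\{\sum_k\chi_k<D\})\leq2\alpha^2e^D=\alpha/2$. So $\Sigma\geq D$ on at least half of $A$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bessel}]
For $e\in R_k$ set $S_e=a_e(\cdot-e)\,r_e-a_e$. By \eqref{eq:re},
\begin{equation}\label{eq:adj}
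\int a_e\big(g(\cdot+e)-g\big)\,d\mu=\int gS_e\,d\mu .
\end{equation}
It is therefore enough to bound $S=\sum_eS_e$ in $\mathbb L^2(\mu)$. Since $b_k$ is $H_k$-invariant, $a_e(\cdot-e)\leq b_k$, and so $|S_e|\leq Bb_k$.

Let $e'\in R_j$ and $e\in R_k$ with $j<k$. The function $a_e$ is invariant under $e'$, so
\[
S_e(x+e')-S_e(x)=a_e(x-e)\big(r_e(x+e')-r_e(x)\big).
\]
Applying \eqref{eq:adj} to $e'$ and to $g=S_e$, we obtain
\[
\Big|\int S_eS_{e'}\,d\mu\Big|\leq\theta_{jk}\int b_jb_k\,d\mu\leq\frac{\theta_{jk}}2\int(b_j^2+b_k^2)\,d\mu .
\]
Each $R_k$ has fewer than $q$ points. Summing over all pairs,
\[
\int S^2\,d\mu\leq q^2(B^2+B)\int\sum_kb_k^2\,d\mu\leq2q^2B^2\sigma^2 .\qedhere
\]
\end{proof}

\section{Deviation bounds for log-semi-convex functions}\label{sec:deviation}

Throughout this section, $d\mu=e^{-h}dx$ is a probability measure on $\R^n$, where $h$ is of class $\mathcal C^2$ and
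\[
-K\,\Id\leq\Hess h\leq K\,\Id .
\]
For $\beta\geq0$, let $\mathcal F_\beta$ be the set of positive functions $f$ such that $\log f+\frac\beta2|x|^2$ is convex and $\int f\,d\mu=1$. The best improvement of Markov's inequality on $\mathcal F_\beta$ beyond the level $t$ is
\[
\Psi_\beta(t):=\sup\big\{\tau\,\mu(\{f\geq\tau\}):f\in\mathcal F_\beta,\ \tau\geq t\big\} .
\]
The \emph{spectral profile} of $\mu$ is the non-increasing function
\[
\Lambda(\alpha):=\inf\left\{\frac{\int|\nabla\phi|^2\,d\mu}{\int\phi^2\,d\mu}:0<\mu(\{\phi\neq0\})\leq\alpha\right\},\qquad0<\alpha<1,
\]
where $\phi$ runs over the bounded locally Lipschitz functions.

\begin{thm}\label{thm:dev}
There is a numerical constant $C$ such that, for all $n$ and all $\mu$ as above, the following hold.
\begin{itemize}
\item[(a)] For all $\beta\geq0$ and $t>1$,
\[
\Psi_\beta(t)\leq C\left(1+\frac{\Lambda(t^{-1/2})}{K+\beta}\right)^{-1/2}.
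\]
\item[(b)] For all $\beta\geq CK$ and $t\geq C$,
\[
\Psi_\beta(t)\geq\frac1C\left(1+\frac{\Lambda(t^{-2})}{\beta}\right)^{-1/2}.
\]
\end{itemize}
\end{thm}

We give the consequences first. The proof occupies Sections \ref{ss:tools} to \ref{ss:lower}.

\subsection{Consequences}

Recall that $\mu$ satisfies a logarithmic Sobolev inequality with constant $\rho>0$ if $\Ent_\mu(\phi^2)\leq\frac2\rho\int|\nabla\phi|^2d\mu$ for all $\phi$. By the Bakry--\'Emery theorem \cite{BGL14}, this is the case when $\Hess h\geq\rho\,\Id$. The next statement is therefore the dimension free answer to Problem (2) asked for in \cite{GLMRS}.

\begin{cor}\label{cor:lsi}
If $\mu$ satisfies a logarithmic Sobolev inequality with constant $\rho$, then for all $\beta\geq0$ and $f\in\mathcal F_\beta$,
\[
\mu(\{f\geq t\})\leq2C\sqrt{\frac{K+\beta}\rho}\ \frac1{t\sqrt{\log t}},\qquad\forall t>1 .
\]
\end{cor}

\begin{proof}
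If $\mu(\{\phi\neq0\})\leq\alpha$, Jensen's inequality gives $\Ent_\mu(\phi^2)\geq\log(1/\alpha)\int\phi^2d\mu$. Hence $\Lambda(\alpha)\geq\frac\rho2\log(1/\alpha)$.
\end{proof}

The two forms of Talagrand's conjecture thus correspond to two classical properties of the reference measure.

\begin{cor}\label{cor:equiv}
Let $\beta\geq CK$.
\begin{itemize}
\item[(i)] $\Psi_\beta(t)\to0$ as $t\to\infty$ if and only if $\Delta-\nabla h\cdot\nabla$ has discrete spectrum in $\mathbb L^2(\mu)$.
\item[(ii)] $\Psi_\beta(t)=O(1/\sqrt{\log t})$ if and only if $\mu$ satisfies a logarithmic Sobolev inequality.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{thm:dev}, $\Psi_\beta\to0$ if and only if $\Lambda(\alpha)\to\infty$ as $\alpha\to0$. If $\Lambda(\alpha)\to\infty$, a cut-off shows that the unit ball of $W^{1,2}(\mu)$ has uniformly small $\mathbb L^2$ tails, so it is relatively compact in $\mathbb L^2(\mu)$ by Rellich's theorem. Conversely, compactness makes the squares of these functions uniformly integrable, which forces $\Lambda(\alpha)\to\infty$. This proves (i).

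One direction of (ii) is Corollary \ref{cor:lsi}. For the other, part (b) gives $\Lambda(\alpha)\geq c\log(1/\alpha)$ for small $\alpha$. Let $\int\phi^2d\mu=1$. Apply this bound to $\min((|\phi|-2^k)_+,2^k)$, which vanishes outside a set of measure $4^{-k}$, and sum over large $k$. This yields $\Ent_\mu(\phi^2)\leq C'\int|\nabla\phi|^2d\mu+C'$. By (i) there is a spectral gap, which removes the additive constant \cite[Proposition 5.1.3]{BGL14}.
\end{proof}

\begin{ex}
Let $1<p\leq2$ and $h(x)=\sum_{i=1}^n(1+x_i^2)^{p/2}+\mathrm{const}$, so that $K=2$ is admissible. Lata{\l}a and Oleszkiewicz \cite{LO00} proved that the measure proportional to $e^{-|x|^p}dx$ on $\R$ satisfies
\[
\|\phi\|_2^2-\|\phi\|_r^2\leq C_p(2-r)^{2-2/p}\|\nabla\phi\|_2^2,\qquad1\leq r<2,
\]
and that this inequality tensorizes. It is also stable under bounded perturbations of the potential, so it holds for $\mu$ with a constant independent of $n$. H\"older's inequality with $2-r=1/\log(1/\alpha)$ gives $\Lambda(\alpha)\geq c_p(\log(1/\alpha))^{2-2/p}$ for small $\alpha$. Test functions of $x_1$ show that this order is exact. For fixed $\beta\geq2C$ and large $t$ we conclude that
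\[
\Psi_\beta(t)\asymp(\log t)^{-(1-1/p)},
\]
uniformly in the dimension. This interpolates between the Gaussian rate and the absence of any gain for exponential tails.
\end{ex}

\begin{rem}
Theorem \ref{thm:dev}(a) applies to $P_sf$ for any Markov semi-group that preserves $\mu$ and has property (1). Sufficient conditions for (1), in any dimension, are given in \cite[Section 2]{GLMRS}.
\end{rem}

\subsection{Triangular shifts and the reversed heat flow}\label{ss:tools}

The first lemma replaces Lemma \ref{lem:bessel}. A vector field $y$ on $\R^N$ is called \emph{triangular} if $y_i(z)$ depends only on $z_1,\dots,z_{i-1}$. Constant fields are triangular.

\begin{lem}\label{lem:shift}
Let $\E$ be the expectation under a probability measure $e^{-U}dz$ on $\R^N$, where $U$ is finite and $U-\frac12\mathcal Q$ is concave for some non-negative quadratic form $\mathcal Q$. Let $y$ be a bounded Borel triangular field and $S=\nabla U\cdot y$. Then
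\begin{equation}\label{eq:laplace}
\E\,e^{\varepsilon S-\varepsilon^2\mathcal Q(y)/2}\leq1\quad(\varepsilon\in\R),\qquad\E S^2\leq\E\,\mathcal Q(y).
\end{equation}
Moreover, $\E[\nabla g\cdot y]=\E[gS]$ for every bounded locally Lipschitz $g$ with $\E|\nabla g|<\infty$.
\end{lem}

\begin{proof}
Integrating successively in $z_N,\dots,z_1$ shows that the map $z\mapsto z-\varepsilon y(z)$ preserves Lebesgue measure. By concavity, $U(z-\varepsilon y)\leq U(z)-\varepsilon S+\varepsilon^2\mathcal Q(y)/2$ almost everywhere. This gives the first inequality.

Average it over $\pm\varepsilon$ and use $\cosh x\geq1+x^2/2$. We get
\[
\E\big[S^2e^{-\varepsilon^2\mathcal Q(y)/2}\big]\leq\frac2{\varepsilon^2}\,\E\big[1-e^{-\varepsilon^2\mathcal Q(y)/2}\big]\leq\E\,\mathcal Q(y),
\]
and the second inequality follows as $\varepsilon\to0$. Constant fields show that $\E|\nabla U|^2<\infty$. The last identity is then an integration by parts in each variable $z_i$, on which $y_i$ does not depend.
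\end{proof}

\begin{lem}\label{lem:profile}
For all $0<\alpha<1$, $\Lambda(\alpha)\leq7K\log(e/\alpha)$.
\end{lem}

\begin{proof}
Choose $a$ such that $E=\{x_1>a\}$ has measure $\alpha$. By \eqref{eq:laplace} for a constant field and Jensen's inequality, the mean of $\partial_1h$ on $E$ is at most $\sqrt{2K\log(1/\alpha)}$. With $\delta=(K\log(e/\alpha))^{-1/2}$, Jensen's inequality then gives
\[
\mu(\{x_1>a+\delta\})\geq\int_Ee^{-\delta\partial_1h-K\delta^2/2}\,d\mu\geq\alpha e^{-\sqrt2-1/2}\geq\frac\alpha7 .
\]
It remains to take $\phi=\min(1,(x_1-a)_+/\delta)$.
\end{proof}

We now introduce the filtration. Fix $0<s\leq1/(2K)$. Let $\gamma_r$ be the centered Gaussian density with covariance $r\,\Id$, and let $\mu_r=\mu*\gamma_r$, which we identify with its density. Under $\P$, let $Z_s$ have law $\mu$ and let
\[
Z_\theta=Z_s+B_{s-\theta},\qquad0\leq\theta\leq s,
\]
where $B$ is an independent Brownian motion. Let $(\mathcal A_\theta)$ be the natural filtration of $Z$. We shall use the following classical facts.

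\smallskip

\emph{Conditional laws.} Given $Z_{s-r}=z$, the law of $Z_s$ is proportional to $e^{-h(x)-|x-z|^2/2r}dx$. The Hessian of its potential lies between $1/r-K$ and $1/r+K$. By the Cram\'er--Rao and Brascamp--Lieb inequalities, its covariance $\Gamma$ lies between $r/(1+Kr)$ and $r/(1-Kr)$. Since $\Hess\log\mu_r=\Gamma/r^2-\Id/r$,
\begin{equation}\label{eq:hess}
-2K\,\Id\leq\Hess\log\mu_r\leq2K\,\Id,\qquad0\leq r\leq s .
\end{equation}

\emph{Transfer of the profile.} As in \cite{KM12}, the flow of the vector field $-\frac12\nabla\log\mu_r$ sends $\mu$ to $\mu_r$. By \eqref{eq:hess} this map is $e^{Kr}$-Lipschitz. Hence, for bounded locally Lipschitz $\phi$ and $r\leq s$,
\begin{equation}\label{eq:transfer}
\mu_r(\{\phi\neq0\})\leq\alpha\quad\Longrightarrow\quad\int|\nabla\phi|^2d\mu_r\geq\frac{\Lambda(\alpha)}e\int\phi^2d\mu_r .
\end{equation}

\emph{Gradient formula.} By time reversal \cite{HP86}, $dZ_\theta=b_\theta(Z_\theta)d\theta+dW_\theta$, where $b_\theta=\nabla\log\mu_{s-\theta}$ and $W$ is an $(\mathcal A_\theta)$-Brownian motion. The derivative of the flow of this equation solves $\partial_\tau J_{\theta,\tau}=\nabla b_\tau(Z_\tau)J_{\theta,\tau}$ with $J_{\theta,\theta}=\Id$, and $\|J_{\theta,\tau}\|\leq e$ by \eqref{eq:hess}. Let $u$ be bounded and locally Lipschitz with $\nabla u\in\mathbb L^2(\mu)$, and set $u_\theta(z)=\E[u(Z_s)\,|\,Z_\theta=z]$. For $\theta<s$ this function is smooth, and
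\begin{equation}\label{eq:grad}
d\big(u_\theta(Z_\theta)\big)=\nabla u_\theta(Z_\theta)\cdot dW_\theta,\qquad\nabla u_\theta(Z_\theta)=\E\big[J_{\theta,s}^{T}\nabla u(Z_s)\,\big|\,\mathcal A_\theta\big].
\end{equation}
The second identity is obtained by differentiating the flow when $u$ is smooth with compact support, and by approximation in $W^{1,2}(\mu)$ in general.

\begin{lem}\label{lem:paths}
Let $f\in\mathcal F_\beta$, $\kappa=K+\beta$ and $\mathbb Q=f(Z_s)\P$. Let $X_\theta=\int_0^\theta\dot X_\tau\,d\tau$, with $\dot X$ progressively measurable and square integrable under $\mathbb Q$. If $g$ is bounded and locally Lipschitz with $\nabla g\in\mathbb L^2(f\mu)$, then
\[
\big|\E_{\mathbb Q}[\nabla g(Z_s)\cdot X_s]\big|\leq\|g\|_\infty\Big((1+\kappa s)\,\E_{\mathbb Q}\int_0^s|\dot X_\theta|^2d\theta\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Both sides are continuous in $\dot X\in\mathbb L^2(d\theta\otimes\mathbb Q)$. We may thus assume that there are times $0=\theta_0<\dots<\theta_m=s$ such that, on $(\theta_{i-1},\theta_i]$, $\dot X$ is a bounded Borel function of $z_0,\dots,z_{i-1}$, where $z_i=Z_{\theta_i}$. Under $\mathbb Q$, the vector $(z_0,\dots,z_m)$ has density $e^{-U}$, with
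\[
U(z)=(h-\log f)(z_m)+\sum_{i=1}^m\frac{|z_i-z_{i-1}|^2}{2(\theta_i-\theta_{i-1})}+\mathrm{const}.
\]
Lemma \ref{lem:shift} applies with $\mathcal Q(y)=\kappa|y_m|^2+\sum_i|y_i-y_{i-1}|^2/(\theta_i-\theta_{i-1})$ and with the triangular field $y_i=X_{\theta_i}$. For this field,
\[
\mathcal Q(y)=\kappa|X_s|^2+\int_0^s|\dot X_\theta|^2d\theta\leq(1+\kappa s)\int_0^s|\dot X_\theta|^2d\theta .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The upper bound}\label{ss:upper}

\begin{proof}[Proof of Theorem \ref{thm:dev}(a)]
Fix $f\in\mathcal F_\beta$ and $t>1$. Set $A=\{f\geq t\}$, $\kappa=K+\beta$ and
\[
s=\frac1{2\kappa},\qquad D=\frac{\Lambda(t^{-1/2})}{56\,\kappa} .
\]
Since $\Lambda$ is non-increasing and $t\mu(A)\leq1$, it is enough to show that $t\mu(A)\leq11/\sqrt D$ when $D\geq1$ and $\mu(A)>0$. Lemma \ref{lem:profile} gives $8D\leq1+\frac12\log t$, so
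\begin{equation}\label{eq:D}
4e^{2D}\leq\sqrt t .
\end{equation}

Let $w=\min(2,\max(1,2f/t))$, and define
\[
u=w-1,\qquad g=\frac2t\log w .
\]
Then $\one_A\leq u\leq\min(1,f/t)$ and $0\leq g\leq2/t$, and almost everywhere
\begin{equation}\label{eq:chain}
\nabla u=f\,\nabla g .
\end{equation}
These gradients vanish outside $\{t/2<f<t\}$, where $\mu$ and $f\mu$ are comparable. Lemma \ref{lem:shift} gives $\nabla h\in\mathbb L^2(\mu)$ and $\nabla(h-\log f)\in\mathbb L^2(f\mu)$. Hence $\nabla u\in\mathbb L^2(\mu)$ and $\nabla g\in\mathbb L^2(f\mu)$.

For $\theta<s$, the martingale $M_\theta=u_\theta(Z_\theta)$ is positive. Put
\[
v_\theta=\frac{\nabla u_\theta(Z_\theta)}{M_\theta},\qquad V_\theta=\int_0^\theta|v_\tau|^2d\tau,\qquad N(\theta)=\E M_\theta^2 .
\]

\emph{Step 1: $N(0)\leq e^{-2D}/t$.} This is the usual spectral profile argument, see \cite{GMT06}. Let $a=\int u\,d\mu\leq1/t$. The function $N$ is non-decreasing, $N(s)\leq1/t$, and $N'(\theta)=\int|\nabla u_\theta|^2d\mu_{s-\theta}$ by \eqref{eq:grad}.

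Suppose that $N(0)>e^{-2D}/t$. Given $\theta<s$, set $\ell=N(\theta)/(4a)$ and $\phi=(u_\theta-\ell)_+$. Since $u_\theta^2\leq\phi^2+2\ell u_\theta$, we have $\int\phi^2d\mu_{s-\theta}\geq N(\theta)/2$. By Markov's inequality and \eqref{eq:D},
\[
\mu_{s-\theta}(\{\phi\neq0\})\leq\frac{4a^2}{N(\theta)}\leq\frac{4e^{2D}}t\leq t^{-1/2}.
\]
So \eqref{eq:transfer} gives $N'\geq\Lambda(t^{-1/2})N/(2e)$. Integrating over $[0,s]$, we get $N(0)\leq e^{-14D/e}/t\leq e^{-2D}/t$, a contradiction.

\smallskip

\emph{Step 2: $V_s$ is large on $A$.} By It\^o's formula, $M^2e^{-V}$ is a non-negative local martingale on $[0,s)$. Fatou's lemma gives $\E[u(Z_s)^2e^{-V_s}]\leq N(0)$. Since $u=1$ on $A$, Step 1 implies
\begin{equation}\label{eq:large}
\P(Z_s\in A,\ V_s\geq D)\geq\mu(A)-\frac{e^{-D}}t .
\end{equation}

\emph{Step 3: the motion.} Define
\[
Y_\theta=v_\theta\one_{\{V_\theta<D\}},\qquad X_\theta=\int_0^\theta J_{\tau,\theta}Y_\tau\,d\tau .
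\]
Then $\int_0^s|Y_\theta|^2d\theta=\min(V_s,D)$, and so $|X_\theta|\leq e\sqrt{sD}$. Moreover $\dot X_\theta=Y_\theta+\nabla b_\theta(Z_\theta)X_\theta$. By \eqref{eq:hess}, almost surely,
\[
\Big(\int_0^s|\dot X_\theta|^2d\theta\Big)^{1/2}\leq(1+2eKs)\sqrt D\leq4\sqrt D .
\]
On the one hand, \eqref{eq:grad} and \eqref{eq:large} give
\begin{align*}
\E[\nabla u(Z_s)\cdot X_s]
&=\E\int_0^s\nabla u_\theta(Z_\theta)\cdot Y_\theta\,d\theta=\E\int_0^sM_\theta|Y_\theta|^2d\theta\\
&=\E\big[u(Z_s)\min(V_s,D)\big]\ \geq\ D\Big(\mu(A)-\frac{e^{-D}}t\Big).
\end{align*}
On the other hand, \eqref{eq:chain} and Lemma \ref{lem:paths} give
\[
\E[\nabla u(Z_s)\cdot X_s]=\E_{\mathbb Q}[\nabla g(Z_s)\cdot X_s]\leq\frac2t\sqrt{\frac32}\cdot4\sqrt D\leq\frac{10\sqrt D}t .
\]
Therefore $t\mu(A)\leq10/\sqrt D+e^{-D}\leq11/\sqrt D$.
\end{proof}

\subsection{The lower bound}\label{ss:lower}

We smooth a near-minimizer of the spectral profile by a Markov kernel that preserves $\mu$. We then keep a part of the result whose logarithm lies mostly in a short interval.

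\begin{proof}[Proof of Theorem \ref{thm:dev}(b)]
Let $\beta\geq5600K$ and set $s=1/\beta$, $\alpha=t^{-2}$ and $D=1+\Lambda(\alpha)/\beta$. Choose a bounded locally Lipschitz $\phi$ with
\[
\int\phi^2d\mu=1,\qquad\mu(\{\phi\neq0\})\leq\alpha,\qquad\int|\nabla\phi|^2d\mu\leq\beta D .
\]
Write $\mu^z$ for the law of $Z_s$ given $Z_0=z$. Its potential has Hessian at least $1/(2s)$, so the Bakry--\'Emery theorem gives
\begin{equation}\label{eq:post}
\Ent_{\mu^z}(\xi^2)\leq4s\int|\nabla\xi|^2d\mu^z,\qquad\operatorname{Var}_{\mu^z}(\xi)\leq2s\int|\nabla\xi|^2d\mu^z .
\end{equation}
Put $u=\phi^2$ and $w(z)=\int u\,d\mu^z$. For a Borel set $E\subset\R^n$, define
\[
f_E(x)=\int_Ew(z)\gamma_s(z-x)\,dz,\qquad f=f_{\R^n}.
\]
The function $f_Ee^{\beta|x|^2/2}$ is a Laplace transform, hence log-convex. So every non-zero $f_E$ belongs to $\mathcal F_\beta$ after normalization. By the Cauchy--Schwarz inequality and \eqref{eq:grad},
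\begin{equation}\label{eq:fisher}
\int\frac{|\nabla f|^2}f\,d\mu\leq\int\frac{|\nabla w|^2}w\,d\mu_s\leq4e^2\beta D .
\end{equation}

Consider the probability measure
\[
\pi(dy,dz,dx)=u(y)\,\mu_s(dz)\,\mu^z(dy)\,\mu^z(dx).
\]
Under $\pi$, the variable $y$ has law $u\mu$ and $x$ has law $f\mu$. Given $z$, the law of $x$ is $\mu^z$. Finally $\pi(z\in E\,|\,x)=f_E(x)/f(x)$. We show that four events each have $\pi$-probability at most $1/10$.

\smallskip

\emph{The event $u(y)\leq1/(10\alpha)$.} This is clear, since $u$ vanishes outside a set of measure $\alpha$.

\smallskip

\emph{The event $T>200D$, where $T=\log(u(y)/f(x))$.} Write $T$ as the sum of $\log(u(y)/w(z))$ and $\log(w(z)/f(x))$. By \eqref{eq:post}, the Gaussian logarithmic Sobolev inequality and \eqref{eq:fisher},
\[
\E_\pi T=\int\Ent_{\mu^z}(u)\,d\mu_s(z)+\int\Ent_{\gamma_s(\cdot-x)}(w)\,d\mu(x)\leq4D+2e^2D\leq19D .
\]
Also $\E_\pi e^{-T}\leq1$, so $\E_\pi T_+\leq20D$, and Markov's inequality applies.

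\smallskip

\emph{The event $|\log f(x)-m(z)|>L$, where $m(z)=\int\log f\,d\mu^z$ and $L=25\sqrt D$.} By \eqref{eq:post} and \eqref{eq:fisher}, $\E_\pi(\log f(x)-m(z))^2\leq8e^2D\leq60D$, and Chebyshev's inequality applies.

\smallskip

\emph{The event that $|\log f(x)-m(z)|\leq L$ and $f_{E_{j(z)}}(x)<f(x)/30$.} Here $E_j=\{jL\leq m<(j+1)L\}$ for $j\in\Z$, and $j(z)$ is the index such that $z\in E_{j(z)}$. Given $x$, the first condition leaves at most three values for $j(z)$. Those that satisfy the second condition have conditional probability less than $1/30$ each.

\smallskip

It follows that there is an index $j$ with $p:=\pi(z\in E_j)>0$ such that, conditionally on $z\in E_j$, none of the four events occurs with probability at least $1/2$. Set $\tilde f=f_{E_j}/p\in\mathcal F_\beta$. Conditionally on $z\in E_j$, the law of $x$ is $\tilde f\mu$. When none of the four events occurs, $f/30\leq f_{E_j}\leq f$ at $x$. Then $\log\tilde f(x)$ belongs to a fixed interval of length $3L+4$, and
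\[
\tilde f(x)\geq\tau_0:=\frac{e^{-200D}}{300\,\alpha}.
\]
Cutting the part of this interval above $\log\tau_0$ into unit pieces, we find $\tau\geq\tau_0$ such that
\[
e\tau\,\mu(\{\tilde f\geq\tau\})\geq\int_{\{\tau\leq\tilde f\leq e\tau\}}\tilde f\,d\mu\geq\frac1{2(3L+5)}\geq\frac1{160\sqrt D}.
\]
By Lemma \ref{lem:profile} and the choice of $\beta$, $200D\leq201+\frac12\log t$. Hence $\tau_0\geq e^{-201}t^{3/2}/300$, which exceeds $t$ as soon as $t$ is larger than a numerical constant. This completes the proof.
\end{proof}

\end{document}
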